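\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\smatr}[4]{\bigl(\begin{smallmatrix}{#1}&{#2}\\{#3}&{#4}\end{smallmatrix}\bigr)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

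\begin{document}

\title{On the vanishing of Breuil's functor on certain supersingular representations of $\GL_2(F)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a finite extension of $\Q_p$. Hu, Morra and Schraen proved that every infinite-dimensional irreducible smooth mod $p$ representation of $\GL_2(F)$ is faithful over the Iwasawa algebra of the integral unipotent matrices. We show that such a representation can nevertheless be non-generic. For every extension $F$ of $\Q_2$ of even degree, we construct an absolutely irreducible admissible supersingular representation of $\GL_2(F)$ on which Breuil's generalization of Colmez's functor vanishes. When $F$ is quadratic, it remains admissible after restriction to $\GL_2(\Q_2)$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $F$ be an extension of $\Q_p$ of degree $d$, let $E$ be a finite field of characteristic $p$, and put $U=\smatr1{\cO_F}01$. For $F=\Q_p$, Colmez's functor \cite{Col} attaches a non-zero \'etale $(\varphi,\Gamma)$-module, and thus a Galois representation, to every infinite-dimensional irreducible admissible representation $\pi$ of $\GL_2(F)$ over $E$. Breuil \cite{Bre} extended the functor to all $F$. Let $N_1\subset U$ be the kernel of $\Tr_{F/\Q_p}$, so that $E[[U/N_1]]\simeq E[[X]]$. Then
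\begin{equation}\label{eq-breuil}
D_\xi^\vee(\pi)=\varprojlim_M M^\vee[1/X],
\end{equation}
where $M$ runs over the $E[[X]]$-submodules of $\pi^{N_1}$ satisfying certain stability and finiteness conditions.

This functor plays the part of a space of Whittaker functionals. It is the link with Galois representations in the conjectures of Breuil, Herzig, Hu, Morra and Schraen \cite{BHHMS}. It is computed on principal series in \cite{Bre}. In \cite{BHHMS} it is computed on certain representations of global origin, for $F$ unramified and under genericity hypotheses. As recorded in \cite[\S1.2]{BHHMS}, it is not known in general when it is non-zero.

There are two reasons to expect that $D^\vee_\xi(\pi)\ne0$ for every infinite-dimensional irreducible admissible $\pi$. Over $\mathbb C$, all such representations of $\GL_2(F)$ have a Whittaker model. In characteristic $p$, the theorem of Hu, Morra and Schraen \cite{HMS} says that $\pi$ is a faithful $E[[U]]$-module. We prove that the expectation is false.

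\begin{thm}\label{thm-intro}
Let $F$ be an extension of $\Q_2$ of even degree. Over some finite field $E$ of characteristic $2$, there is an absolutely irreducible admissible supersingular representation $\pi$ of $\GL_2(F)$, with trivial central character, such that $\pi^{N_1}$ is killed by a power of $X$. In particular $D_\xi^\vee(\pi)=0$.
\end{thm}

The conclusion persists if the trace is replaced by any non-zero $\Q_2$-linear form on $F$, so changing that choice does not repair the functor. Nor does a restriction on the size of $\pi$. Our example has Gelfand--Kirillov dimension at most $d$, which is the dimension expected of representations of arithmetic origin (see \cite{Zhao} and its references). For odd $p$ we obtain the same degeneracy for a double cover of $\SL_2(F)$. We do not settle the question for $\GL_2(F)$ itself when $p$ or $d$ is odd.

The representation comes from a Weil representation in characteristic $p$. The idea of building such representations from $p$-divisible groups is due to Shin \cite{Shin}, following the theory of theta groups of Mumford \cite{Mum} and Moret-Bailly \cite{MB}. We redo the case we need in \S\ref{sec-heis}. Two further steps give the theorem. First, we reduce the projective ambiguity to a sign, which disappears in characteristic $2$. Second, we bound the $N_1$-invariants by a parity argument on the Fargues--Fontaine curve: a section with a simple zero is not a square. This mirrors the fact that the Fourier coefficients of Jacobi's theta series are supported on squares. Perfectoid geometry is applied to $E[[U]]$ in a different way in \cite{local}, and a metaplectic version of Colmez's functor for $F=\Q_p$ is studied in \cite{Wit}.\\

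\emph{Notation.} From now on $d=2g$ is even and $E$ contains $\F_{p^2}$. The prime $p$ is arbitrary until \S\ref{sec-appl}. Let $\varpi$ be a uniformizer of $F$, $\F_q$ the residue field and $e$ the ramification index. We put $u(b)=\smatr1b01$ and $\bar u(b)=\smatr10b1$. For $m\ge1$, $K(m)$ is the kernel of $\SL_2(\cO_F)\to\SL_2(\cO_F/\varpi^m)$. A \emph{hyperplane lattice} is a finitely generated $\Z_p$-submodule of $F$ of rank $d-1$. The letter $S$ denotes a variable commutative $E$-algebra. Formulas involving points of group schemes are meant for $S$-valued points, for all $S$.

\section{Some preliminaries}

\subsection{Two lemmas of commutative algebra}

The first lemma is a form of \cite[Proposition 3.6]{Hub}. We shall apply it to a ring which is not noetherian.

\begin{lem}\label{lem-point}
Let $A$ be a commutative ring and $\fa=(t_1,\dots,t_g)$ an ideal with $\fa^m\neq\fa^{m+1}$ for all $m\ge0$. There exist a complete algebraically closed non-archimedean field $C$ and a homomorphism $A\to\cO_C$ under which $\fa$ generates a non-zero proper ideal.
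\end{lem}
\begin{proof}
Put $B_i=A[\fa/t_i]\subset A[1/t_i]$. If $t_i$ is a unit of $B_i$, then $t_i^m\in\fa^{m+1}$ for large $m$. If this held for all $i$, we would have $\fa^m=\fa^{m+1}$ for large $m$. So some $t=t_i$ is a non-unit of $B=B_i$. It is not a zero divisor in $B$, and $\fa B=tB$.

Choose a maximal ideal of $B$ containing $t$ and a minimal prime below it. The latter does not contain $t$. Hence $B$ maps to a valuation ring $W$ in which $t$ is a non-zero non-unit. Localizing $W$ at $\sqrt{tW}$ and dividing by $\bigcap_m t^mW$, we may assume that $W$ has rank one. Take for $C$ a completed algebraic closure of its fraction field.
\end{proof}

\begin{lem}\label{lem-socle}
Let $\phi$ be a finite local endomorphism of $A=E[[t_1,\dots,t_g]]$. Let $\zeta$ be an $E$-automorphism of $A$ of order prime to $p$ which commutes with $\phi$. Then $\zeta$ acts trivially on the socle of $A/(\phi(t_1),\dots,\phi(t_g))$.
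\end{lem}
\begin{proof}
After enlarging $E$ and changing coordinates, we have $\zeta(t_i)=c_it_i$ with $c_i\in E^\times$. Write $\phi(t_i)=\sum_j a_{ij}t_j$. By projecting onto eigenspaces, we can arrange that $\zeta(a_{ij})=c_ic_j^{-1}a_{ij}$. Then $\det(a_{ij})$ is fixed by $\zeta$. This determinant generates the socle of the complete intersection \cite[\S2.3]{BH}.
\end{proof}

\subsection{A $p$-divisible group with a symmetric pairing}

Let $D$ be the quaternion division algebra over $\Q_p$. Choose a supersingular elliptic curve over $\F_{p^2}$ with all its endomorphisms rational. Let $\bX$ be the $g$-th power of its $p$-divisible group, viewed over $E$. It is a formal Lie group of dimension $g$ and height $d$, and $\End(\bX)=M_g(\cO_D)$. Since $d=2g$, the field $F$ embeds in $M_g(D)$ as a maximal subfield. Maximal orders being conjugate, we may assume $\cO_F\subset M_g(\cO_D)$.

Let $T=\varprojlim\bX[p^n]$ be the Tate module, viewed as an affine group scheme, and put
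\[V(S)=T(S)[1/p]=\varprojlim_{p}\bX(S).\]
This is an $F$-vector space. Define $\Z_p(1)\subset\Q_p(1)$ in the same way from $\mu_{p^\infty}$, and write these groups additively. Let $\psi:\Q_p(1)\to\mu_{p^\infty}\subset\mathbb G_m$ be the projection, whose kernel is $\Z_p(1)$. Division by $2$ makes sense in $\Q_p(1)$ for every $p$.

The product polarization gives a perfect skew-symmetric pairing $\beta_0:T\times T\to\Z_p(1)$, which we extend to $V$. The adjoint involution $\dagger$ of $M_g(D)$ is the conjugate transpose. It is of symplectic type.

\begin{lem}\label{lem-beta}
There exists $\lambda\in M_g(D)^\times$ such that $\beta(x,y)=\beta_0(x,\lambda y)$ satisfies
\[\beta(x,y)=\beta(y,x),\qquad \beta(ax,y)=\beta(x,ay)\quad(a\in F).\]
\end{lem}
\begin{proof}
By Skolem--Noether there is an invertible $\lambda$ with $a^\dagger\lambda=\lambda a$ for all $a\in F$. This gives the second identity. The element $\lambda^\dagger$ satisfies the same relation, so $\lambda^\dagger=\lambda c$ with $c\in F$. Applying $\dagger$ again gives $c^2=1$.

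Suppose $c=1$. Then $a\mapsto\lambda^{-1}a^\dagger\lambda$ is a symplectic involution fixing $F$ pointwise. The reduced characteristic polynomial of every element of $F$ is then a square \cite[(2.7), (2.9)]{KMRT}, which is false for a generator of $F$ over $\Q_p$. Hence $\lambda^\dagger=-\lambda$, and $\beta$ is symmetric.
\end{proof}

Put $T'=\lambda^{-1}T\subset V$. It is stable under $\cO_F$, and $p^cT\subset T'\subset p^{-c}T$ for some $c$. For integers $i\le j$ put
\[P_{i,j}=\varpi^iT/\varpi^jT,\qquad P'_{i,j}=\varpi^{-j}T'/\varpi^{-i}T'.\]
The group scheme $P_{i,j}\simeq\bX[\varpi^{j-i}]$ is connected, of order $q^{j-i}$. The pairing $\psi\circ\beta$ identifies $P'_{i,j}$ with its Cartier dual. This is the usual duality between the kernel of an isogeny and the kernel of the dual isogeny.

Put $R_i=\cO(\varpi^iT)=\varinjlim_j\cO(P_{i,j})$, and let $R=\varprojlim_{i\to-\infty}R_i$ be the ring of functions on $V$. Write $\bX=\mathrm{Spf}\,E[[t_1,\dots,t_g]]$ and $\fa=(t_1,\dots,t_g)R$. For $i\le0$, the subgroup $\varpi^iT$ is the inverse image of $\bX[\varpi^{-i}]$ under $V\to\bX$. It follows that $R$ is the $(t_1,\dots,t_g)$-adic completion of $\varinjlim_{[p]^*}E[[t_1,\dots,t_g]]$. The ideals $\fa_i=\ker(R\to R_i)$ are cofinal with the powers of $\fa$.

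\subsection{The quadratic functions $Q_b$}

For $b\in F$, define $Q_b\in R^\times$ by
\[Q_b(x)=\psi\bigl(\tfrac12\beta(bx,x)\bigr).\]
We have $Q_{b+b'}=Q_bQ_{b'}$. For fixed $i$, we have $Q_b\equiv1 \bmod\fa_i$ as soon as $b$ is small enough.

The next proposition is the source of the vanishing in Theorem \ref{thm-intro}. Its proof uses the following facts. Let $C\supset E$ be a complete algebraically closed non-archimedean field and $t$ a non-zero non-unit of $\cO_C$. Then $\cO_C/t\simeq\cO_{C^\sharp}/p$ for an untilt $C^\sharp$ of $C$. Let $\cX$ be the schematic Fargues--Fontaine curve attached to $C$ and $\Q_p$.

\begin{enumerate}
\item[(a)] $\cX$ is an integral Dedekind scheme with $H^0(\cX,\cO)=\Q_p$. Its closed points have algebraically closed residue fields. Every non-zero section of $\cO(1)$ has exactly one zero, and this zero is simple \cite[Chapter 6]{FF}.
\item[(b)] Covariant Dieudonn\'e theory gives a fully faithful functor $H\mapsto\cE(H)$ from $p$-divisible groups over $\cO_C/t$, up to isogeny, to vector bundles on $\cX$. The rank of $\cE(H)$ is the height of $H$. We have $\cE(\Q_p/\Z_p)=\cO$ and $\cE(\mu_{p^\infty})=\cO(1)$ \cite[\S5.1, Theorem 5.1.4]{SW}. By \cite[\S5.3]{BBM}, Cartier duality corresponds functorially to $\cE\mapsto\cE^\vee(1)$.
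\end{enumerate}

\begin{prop}\label{prop-square}
Let $N$ be a hyperplane lattice and $x\in V(\cO_C/t)$. If $\beta(bx,x)=0$ for all $b\in N$, then $x=0$.
\end{prop}
\begin{proof}
Points of $V(\cO_C/t)$ are quasi-homomorphisms $\Q_p/\Z_p\to\bX$ over $\cO_C/t$. By (b) they are the sections of $\cE=\cE(\bX)$. The element $\beta(x,y)$ is obtained by composing $y$, the quasi-isogeny from $\bX$ to its dual defined by $\lambda$, and the dual of $x$. So $\beta$ is induced by a perfect pairing $\cE\times\cE\to\cO(1)$, for which the action of $F$ is self-adjoint.

The scheme $\cX\otimes_{\Q_p}F$ is finite \'etale of degree $d$ over $\cX$. It is connected, because its ring of global functions is $F$. As $\cE$ has rank $d$ over $\cX$, it is an invertible $F\otimes_{\Q_p}\cO_{\cX}$-module.

Choose $a\in F^\times$ such that $\Q_pN$ is the kernel of $b\mapsto\Tr(ab)$. The map $b\mapsto\beta(bx,x)$ is $\Q_p$-linear and vanishes on $N$. Hence there is $\theta\in H^0(\cX,\cO(1))$ such that
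\begin{equation}\label{eq-rankone}
\beta(bx,x)=\Tr(ab)\,\theta\qquad\text{for all }b\in F.
\end{equation}

Let $z$ be any closed point of $\cX$ and $B$ the completed local ring at $z$. Trivialize $\cO(1)$ over $B$. By Hensel's lemma $F\otimes B=\prod_\sigma B$, where $\sigma$ runs over the $d$ embeddings $F\to B$ over $\Q_p$. Accordingly $\cE\otimes B=\bigoplus_\sigma Bv_\sigma$. This sum is orthogonal, so each $\beta(v_\sigma,v_\sigma)$ is a unit. If $x=\sum x_\sigma v_\sigma$, then \eqref{eq-rankone} and the linear independence of the $\sigma$ give
\[x_\sigma^2\,\beta(v_\sigma,v_\sigma)=\sigma(a)\,\theta\qquad\text{for all }\sigma.\]
If $\theta\ne0$, its order at every closed point is therefore even, which contradicts (a). So $\theta=0$. Then all the $x_\sigma$ vanish, and $x=0$.
\end{proof}

\begin{cor}\label{cor-ideal}
Let $N$ be a hyperplane lattice and let $\fq\subset R$ be the ideal generated by the $Q_b-1$ for $b\in N$. There is an integer $c$ such that $\fa_c\subset\fq+\fa_i$ for all $i$.
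\end{cor}
\begin{proof}
It suffices to find $m$ with $\fa^m\subset\fq+\fa^{m+1}$, since then $\fa^m\subset\fq+\fa^{m'}$ for all $m'$. Suppose there is no such $m$. Lemma \ref{lem-point}, applied to $R/\fq$, gives a homomorphism $R\to\cO_C$ which kills $\fq$ and under which $\fa$ generates a non-zero proper ideal. For each non-zero non-unit $t\in\cO_C$, its reduction modulo $t$ factors through some $R_i$. We obtain compatible points $x_t\in V(\cO_C/t)$, and $x_t\neq0$ when $|t|$ is small.

Fix $b\in N$. The compatible elements $\frac12\beta(bx_t,x_t)$ of $\Q_p(1)(\cO_C/t)$ define a sequence $(\epsilon_n)_{n\ge0}$ in $\cO_C$ with $\epsilon_{n+1}^p=\epsilon_n$. The term $\epsilon_0$ is the image of $Q_b$, which is $1$. Since $C$ is a field of characteristic $p$, all the $\epsilon_n$ equal $1$. Thus $\beta(bx_t,x_t)=0$ for all $t$ and all $b\in N$. This contradicts Proposition \ref{prop-square}.
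\end{proof}

\subsection{Heisenberg modules}\label{sec-heis}

\begin{defn}
A Heisenberg module is an $E$-vector space $M$ with two actions $h_1,h_2$ of $V(S)$ on $M\otimes_ES$, which are $S$-linear and functorial in $S$, such that
\begin{equation}\label{eq-ccr}
h_1(x)h_2(y)=\psi(\beta(x,y))\,h_2(y)h_1(x),
\end{equation}
and such that each element of $M$ is fixed by $h_1(\varpi^nT')$ and $h_2(\varpi^nT)$ for some $n$.
\end{defn}

For $i\le j$, let $M_{i,j}\subset M$ be the subspace fixed by $h_1(\varpi^{-i}T')$ and $h_2(\varpi^jT)$. By \eqref{eq-ccr}, it carries an action $h_1$ of $P'_{i,j}$ and an action $h_2$ of $P_{i,j}$. We call a vector space with two such actions satisfying \eqref{eq-ccr} a module \emph{of level $(i,j)$}. An example is $\cO(P_{i,j})$, with
\[(h_1(x)f)(v)=\psi(\beta(x,v))f(v),\qquad (h_2(y)f)(v)=f(v-y).\]

By Cartier duality, an action of $P'_{i,j}$ is the same as an $\cO(P_{i,j})$-module structure, in which $h_1(x)$ acts as the function $\psi(\beta(x,\cdot))$. Relation \eqref{eq-ccr} then says that
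\begin{equation}\label{eq-transl}
h_2(y)\circ f\circ h_2(y)^{-1}=f(\,\cdot-y)
\end{equation}
for every function $f$. These module structures are compatible as $i$ and $j$ vary. So a Heisenberg module $M$ is an $R$-module satisfying \eqref{eq-transl}. Each vector is killed by some $\fa_i$, and $M[\fa_i]$ is the subspace fixed by $h_1(\varpi^{-i}T')$.

The following is the Stone--von Neumann theorem in our setting (compare \cite{MB}, \cite{Shin}).

\begin{prop}\label{prop-svn}
There is a Heisenberg module $\cS$ with $\cS_{i,j}\simeq\cO(P_{i,j})$ for all $i\le j$. The endomorphisms of $\cS$, and those of each $\cS_{i,j}$, are the scalars. Every Heisenberg module is a direct sum of copies of $\cS$.
\end{prop}
\begin{proof}
By \eqref{eq-transl}, a module of level $(i,j)$ is a quasi-coherent sheaf on $P_{i,j}$ which is equivariant for translations. By descent, $L\mapsto\cO(P_{i,j})\otimes L$ is an equivalence from vector spaces to modules of level $(i,j)$.

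Let $i\le i'\le j'\le j$. The invariants of $h_2(\varpi^{j'}T)$ in $\cO(P_{i,j})$ form the subring $\cO(P_{i,j'})$. This subring is free of rank $q^{j'-i'}$ over $\cO(P_{i,i'})$, which is the group algebra of $P'_{i,i'}$. Its invariants under $h_1(\varpi^{-i'}T')$ therefore have dimension $q^{j'-i'}$. They form a module of level $(i',j')$, which must be isomorphic to $\cO(P_{i',j'})$.

We thus obtain embeddings $\cO(P_{-n,n})\to\cO(P_{-n-1,n+1})$, and we let $\cS$ be the direct limit. It has the stated invariants; in particular $\cS_{0,0}$ is a line. Let $M$ be any Heisenberg module. As $M_{-n,n}$ is a sum of copies of $\cS_{-n,n}$, restriction identifies $\Hom(\cS_{-n,n},M_{-n,n})$ with $\Hom_E(\cS_{0,0},M_{0,0})$. Letting $n$ grow, we get $M\simeq\cS\otimes\Hom_E(\cS_{0,0},M_{0,0})$ and $\End(\cS)=E$.
\end{proof}

\section{The main result}

\begin{thm}\label{thm-main}
The space $\cS$ carries a smooth admissible representation of a central extension of $\SL_2(F)$ by the subgroup $\{\pm1\}$ of $E^\times$. The groups $u(F)$, $\bar u(F)$ and $K(m)$ lift canonically to this extension. For all hyperplane lattices $N$ and $N'$:
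\begin{enumerate}
\item[(i)] $\cS^{u(N)}$ is fixed by an open subgroup of $U$;
\item[(ii)] $\cS^{u(N)}\cap\cS^{\bar u(N')}$ is finite-dimensional;
\item[(iii)] $\cS^{u(\Q_pN)}=0$.
\end{enumerate}
Moreover $\dim\cS^{K(m)}=O(q^m)$. If $p=2$, then $\cS$ is a representation of $\SL_2(F)$ itself.
\end{thm}

We begin with the projective action. For $w=(x,y)$ and $w'=(x',y')$ in $V\times V$, put
\[h(w)=\psi\bigl(-\tfrac12\beta(x,y)\bigr)h_1(x)h_2(y),\qquad \langle w,w'\rangle=\beta(x,y')-\beta(x',y).\]
The relations satisfied by $h_1$ and $h_2$ are equivalent to
\begin{equation}\label{eq-weyl}
h(w)h(w')=\psi\bigl(\tfrac12\langle w,w'\rangle\bigr)h(w+w').
\end{equation}
By Lemma \ref{lem-beta}, the action of $\SL_2(F)$ on column vectors $w$ preserves $\langle\ ,\ \rangle$. For $\gamma\in\SL_2(F)$, the operators $h(\gamma w)$ thus make $\cS$ into another indecomposable Heisenberg module. By Proposition \ref{prop-svn} there is $\omega\in\GL(\cS)$, unique up to a scalar, such that
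\[\omega\, h(w)\,\omega^{-1}=h(\gamma w)\qquad\text{for all }w.\]
The pairs $(\gamma,\omega)$ form a central extension $\cG$ of $\SL_2(F)$ by $E^\times$.

By a \emph{lift} of a subgroup of $\SL_2(F)$ we mean a homomorphic section of $\cG$ over it. We call a lift \emph{smooth} if it acts smoothly on $\cS$. Two lifts differ by a character with values in $E^\times$, a finite group of order prime to $p$. Hence $u(F)$ and $\bar u(F)$ have at most one lift, and a pro-$p$ subgroup has at most one smooth lift.

\begin{lem}\label{lem-unipotent}
The map $u(b)\mapsto(u(b),Q_b)$ is a smooth lift of $u(F)$.
\end{lem}
\begin{proof}
The operator $Q_b$ commutes with $h_1$. By \eqref{eq-transl} and Lemma \ref{lem-beta},
\[Q_b\,h_2(y)\,Q_b^{-1}=\frac{Q_b(\cdot)}{Q_b(\,\cdot-y)}\,h_2(y)=\psi\bigl(\beta(by,\cdot)-\tfrac12\beta(by,y)\bigr)h_2(y)=h(by,y).\]
So $(u(b),Q_b)\in\cG$. The lift is smooth because $Q_b\equiv1\bmod\fa_i$ for small $b$.
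\end{proof}

Put $K_0=\SL_2(\cO_F)$, $K_1=\smatr100\varpi K_0\smatr100\varpi^{-1}$ and $I=K_0\cap K_1$.

\begin{lem}\label{lem-compact}
The groups $K_0$ and $K_1$ have smooth lifts $s_0$ and $s_1$.
\end{lem}
\begin{proof}
Put $\Lambda_n=\varpi^nT'\times\varpi^nT$, and choose $c\ge0$ with $M_2(\cO_F)\Lambda_0\subset\Lambda_{-c}$. Let $n\ge e$, so that $\cS_{-n,n}$ is the subspace fixed by $h(\Lambda_n)$. Let $(\gamma,\omega)\in\cG$ with $\gamma\in K(2n+c+e)$. Then $\gamma\Lambda_n=\Lambda_n$, so $\omega$ preserves $\cS_{-n,n}$. For $w\in\Lambda_{-n}$ we have $\gamma w-w\in\Lambda_{n+e}\subset2\Lambda_n$. By \eqref{eq-weyl}, $h(\gamma w)$ and $h(w)$ agree on $\cS_{-n,n}$. Hence $\omega$ acts on $\cS_{-n,n}$ by a scalar.

For $\gamma\in K(3e+c)$, normalize $\omega$ to act trivially on $\cS_{-e,e}$. This defines a lift $s$, and the preceding paragraph shows that it is smooth.

Let $K$ be $K_0$ or $K_1$, with inverse image $\cG_K$ in $\cG$. Choose an open normal subgroup $K'$ of $K$ contained both in $K(3e+c)$ and in the pro-$p$ radical of $K$. By uniqueness of smooth lifts, $s(K')$ is normal in $\cG_K$. It remains to split the central extension $\cG_K/s(K')$ of $K/K'$ by $E^\times$. Since $E^\times$ has order prime to $p$,
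\[H^2(K/K',E^\times)=H^2(\SL_2(\F_q),E^\times).\]
The group $\SL_2(\F_q)$ is generated by elements of order $p$, and its Sylow $\ell$-subgroups for $\ell\ne p$ are cyclic or generalized quaternion. So its integral homology groups $H_1$ and $H_2$ are $p$-groups, and the displayed group is zero.
\end{proof}

\begin{prop}\label{prop-sign}
On $I$ we have $s_1=\chi s_0$, where $\chi$ is a character with $\chi^2=1$.
\end{prop}
\begin{proof}
The ratio $\chi$ is trivial on the pro-$p$ radical of $I$. So it suffices to consider $z=\diag(\zeta,\zeta^{-1})$ with $\zeta\in\mu_{q-1}(F)$. The elements
\[w_0=\smatr01{-1}0\in K_0,\qquad w_1=\smatr0{-\varpi^{-1}}\varpi0\in K_1\]
both conjugate $z$ to $z^{-1}$. Hence $s_k(w_k)$ conjugates $s_k(z)$ to $s_k(z)^{-1}$ for $k=0,1$. The element $\tau=s_1(w_1)s_0(w_0)$ therefore satisfies
\begin{equation}\label{eq-comm}
\tau\,s_0(z)\,\tau^{-1}=\chi(z)^2s_0(z).
\end{equation}
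It lies over $\diag(\varpi^{-1},\varpi)$, so it maps the line $\cS_{0,0}$ onto the line $\cS_{1,1}$.

Both lines lie in $\cS_{0,1}\simeq\cO(P_{0,1})\simeq\cO(\bX[\varpi])$. The first is the line of constants and the second is the socle. On $\cO(P_{0,1})$, the operator $f(v)\mapsto f(\zeta v)$ conjugates $h_1(x)$ to $h_1(\zeta x)$ and $h_2(y)$ to $h_2(\zeta^{-1}y)$. So it is a scalar multiple of $s_0(z)$. This operator fixes the constants. It also fixes the socle, by Lemma \ref{lem-socle} with $\phi=[\varpi]^*$. Thus $s_0(z)$ has the same eigenvalue on $\cS_{0,0}$ and on $\cS_{1,1}$, and \eqref{eq-comm} gives $\chi(z)^2=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We have $\SL_2(F)=K_0*_IK_1$ \cite[II.1.4]{Ser}. By Proposition \ref{prop-sign}, $s_0$ and $s_1$ glue to a section $\SL_2(F)\to\cG/\{\pm1\}$. The inverse image in $\cG$ of the image of this section is the required central extension. It contains $s_0(K_0)$, so it acts smoothly. It contains the lift of $u(F)$ from Lemma \ref{lem-unipotent}, because $F$ has no non-trivial homomorphism to $E^\times/\{\pm1\}$. Conjugating by $s_0(w_0)$ gives the lift of $\bar u(F)$. By uniqueness, these two lifts are normalized by the inverse image of the diagonal torus, and they agree with $s_0$ on $u(\cO_F)$ and $\bar u(\cO_F)$.

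Let $\fq$ and $c$ be attached to $N$ as in Corollary \ref{cor-ideal}. A vector of $\cS^{u(N)}$ is killed by $\fq$ and by some $\fa_i$, hence by $\fa_c$. Thus
\begin{equation}\label{eq-key}
\cS^{u(N)}\subset\cS[\fa_c]=\cS^{h_1(\varpi^{-c}T')}.
\end{equation}
Since $Q_b\equiv1\bmod\fa_c$ for small $b$, this proves (i).

Apply \eqref{eq-key} to $N'$ and conjugate by $s_0(w_0)$. As $T$ and $T'$ are commensurable, we find $j\ge c$ such that
\begin{equation}\label{eq-key2}
\cS^{\bar u(N')}\subset\cS^{h_2(\varpi^jT)}.
\end{equation}
The space in (ii) is therefore contained in $\cS_{c,j}$, which has dimension $q^{j-c}$.

Now take $N=N'\subset\cO_F$. Conjugate \eqref{eq-key} by $\diag(\varpi^n,\varpi^{-n})$ and \eqref{eq-key2} by its inverse. We get
\[\cS^{K(2n)}\subset\cS^{u(\varpi^{2n}N)}\cap\cS^{\bar u(\varpi^{2n}N)}\subset\cS_{c-n,\,j+n}.\]
The last space has dimension $q^{2n+j-c}$. This proves admissibility and the growth bound.

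Finally, $\cS^{u(\Q_pN)}$ is stable under the elements of $\cG$ lying over powers of $\diag(p,p^{-1})$. By \eqref{eq-key}, a vector $v$ in this space is then fixed by all of $h_1(V)$. It is also fixed by some $h_2(\varpi^nT)$. Choose $S$ and points $x\in V(S)$, $y\in\varpi^nT(S)$ with $\psi(\beta(x,y))\neq1$. Relation \eqref{eq-ccr} gives $v\otimes(\psi(\beta(x,y))-1)=0$ in $\cS\otimes_ES$. So $v=0$, which is (iii).
\end{proof}

\section{Applications}\label{sec-appl}

In this section $p=2$. The first corollary contains Theorem \ref{thm-intro}.

\begin{cor}\label{cor-gl2}
After a finite extension of $E$, there is an absolutely irreducible admissible supersingular representation $\pi$ of $\GL_2(F)$, with trivial central character, which has properties (i)--(iii) of Theorem \ref{thm-main} and satisfies $\dim\pi^{K(m)}=O(q^m)$. We have $D_\xi^\vee(\pi)=0$.
\end{cor}
\begin{proof}
The matrix $-1\in\SL_2(F)$ acts on $\cS$ as an operator of square $1$, which is unipotent in characteristic $2$. Its invariants $\cS^+$ thus form a non-zero representation of $\SL_2(F)/\{\pm1\}$. This group is open, normal and of finite index in $\mathrm{PGL}_2(F)$. Let $\Pi$ be the representation of $\mathrm{PGL}_2(F)$ induced from $\cS^+$.

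The restriction of $\Pi$ to $\SL_2(F)$ is a finite direct sum of conjugates of $\cS^+$ by matrices $\diag(a,1)$. Multiplication by $a\in F^\times$ permutes the hyperplane lattices. So $\Pi$ is admissible and satisfies (i)--(iii) and the growth bound, and the same holds for its subrepresentations.

Being admissible and non-zero, $\Pi$ contains an irreducible subrepresentation $\pi$. The division ring $\End(\pi)$ acts faithfully on the finite non-zero space $\pi^{K(1)}$, so it is a finite field. We replace $E$ by this field, over which $\pi$ is absolutely irreducible.

By \cite{BL}, $\pi\otimes\overline{\F}_2$ is a character, a principal series, a special series or a supersingular representation. Property (iii) excludes characters. A principal or special series contains the $U$-representation of locally constant functions on $U$. The $N_1$-invariants of the latter are the locally constant functions on $U/N_1\simeq\Z_2$, and no open subgroup fixes them all. So (i) excludes these two cases, and $\pi$ is supersingular.

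By (i), some subgroup $2^r\Z_2$ of $U/N_1$ acts trivially on $\pi^{N_1}$. In other words $X^{2^r}\pi^{N_1}=0$. Every term of \eqref{eq-breuil} is then zero.
\end{proof}

The next statement shows how far the faithfulness theorem of \cite{HMS} is from controlling the fibres of the dual $\pi^\vee$. For a closed subgroup $N\subset U$ with $U/N\simeq\Z_2$, let $\fp_N$ be the kernel of $E[[U]]\to E[[U/N]]$. It is a prime ideal, with residue field $\kappa(\fp_N)\simeq E((X))$.

\begin{cor}
For $\pi$ as in Corollary \ref{cor-gl2}, the $E[[U]]$-module $\pi^\vee$ is faithful, but $\pi^\vee\otimes_{E[[U]]}\kappa(\fp_N)=0$ for every $N$. The primes $\fp_N$ are Zariski dense in $\mathrm{Spec}\,E[[U]]$.
\end{cor}
\begin{proof}
Faithfulness is \cite[Corollaire 4.1]{HMS}. The quotient $\pi^\vee/\fp_N\pi^\vee$ is dual to $\pi^N$, so it is killed by a power of $X$ by (i). The ideal $\bigcap_N\fp_N$ is stable under $\cO_F^\times$ and is not open. It is therefore zero, by \cite[Th\'eor\`eme 1.1]{HMS}.
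\end{proof}

\begin{cor}
Let $F$ be a quadratic extension of $\Q_2$ and $\pi$ as in Corollary \ref{cor-gl2}. The restriction of $\pi$ to $\GL_2(\Q_2)$ is admissible, and it contains an infinite-dimensional irreducible representation of $\GL_2(\Q_2)$.
\end{cor}
\begin{proof}
Here $2^m\Z_2$ is a hyperplane lattice. Every open subgroup of $\GL_2(\Q_2)$ contains $u(2^m\Z_2)$ and $\bar u(2^m\Z_2)$ for some $m$, so admissibility follows from (ii). The restriction therefore has an irreducible subrepresentation. If that subrepresentation were finite-dimensional, $u(\Q_2)$ would act trivially on it, contradicting (iii).
\end{proof}

Each hypothesis of Theorem \ref{thm-intro} enters at one place. The parity of $d$ is needed for the existence of $\bX$, and $p=2$ is needed to remove the sign in Proposition \ref{prop-sign}. It is natural to ask whether $D_\xi^\vee$ is non-zero on every infinite-dimensional irreducible admissible representation of $\GL_2(F)$ when $p$ or $d$ is odd. For odd $p$ and even $d$, Theorem \ref{thm-main} shows that a proof would have to distinguish $\SL_2(F)$ from a double cover.

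\begin{thebibliography}{99}

\bibitem{BL} L. Barthel, R. Livn\'e, \emph{Irreducible modular representations of $\GL_2$ of a local field}, Duke Math. J. 75 (1994).

\bibitem{BBM} P. Berthelot, L. Breen, W. Messing, \emph{Th\'eorie de Dieudonn\'e cristalline II}, Lecture Notes in Math. 930, Springer, 1982.

\bibitem{Bre} C. Breuil, \emph{Induction parabolique et $(\varphi,\Gamma)$-modules}, Algebra Number Theory 9 (2015).

\bibitem{local} C. Breuil, F. Herzig, Y. Hu, K. Kozio\l, S. Morra, B. Schraen, S. W. Shin, \emph{To be or not to be local}, arXiv:2606.28818.

\bibitem{BHHMS} C. Breuil, F. Herzig, Y. Hu, S. Morra, B. Schraen, \emph{Conjectures and results on modular representations of $\GL_n(K)$ for a $p$-adic field $K$}, arXiv:2102.06188.

\bibitem{BH} W. Bruns, J. Herzog, \emph{Cohen--Macaulay rings}, Cambridge University Press, 1993.

\bibitem{Col} P. Colmez, \emph{Repr\'esentations de $\GL_2(\Q_p)$ et $(\varphi,\Gamma)$-modules}, Ast\'erisque 330 (2010).

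\bibitem{FF} L. Fargues, J.-M. Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque 406 (2018).

\bibitem{HMS} Y. Hu, S. Morra, B. Schraen, \emph{Sur la fid\'elit\'e de certaines repr\'esentations de $\GL_2(F)$ sous une alg\`ebre d'Iwasawa}, Rend. Semin. Mat. Univ. Padova 131 (2014).

\bibitem{Hub} R. Huber, \emph{Continuous valuations}, Math. Z. 212 (1993).

\bibitem{KMRT} M.-A. Knus, A. Merkurjev, M. Rost, J.-P. Tignol, \emph{The book of involutions}, AMS Colloquium Publications 44, 1998.

\bibitem{MB} L. Moret-Bailly, \emph{Pinceaux de vari\'et\'es ab\'eliennes}, Ast\'erisque 129 (1985).

\bibitem{Mum} D. Mumford, \emph{On the equations defining abelian varieties I}, Invent. Math. 1 (1966).

\bibitem{SW} P. Scholze, J. Weinstein, \emph{Moduli of $p$-divisible groups}, Cambridge J. Math. 1 (2013).

\bibitem{Ser} J.-P. Serre, \emph{Trees}, Springer, 1980.

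\bibitem{Shin} S. W. Shin, \emph{Abelian varieties and Weil representations}, Algebra Number Theory 6 (2012).

\bibitem{Wit} R. Witthaus, \emph{A mod-$p$ metaplectic Montr\'eal functor}, arXiv:2208.12479.

\bibitem{Zhao} J. Zhao, \emph{Ramified tori and Gelfand--Kirillov dimension of mod $p$ representations}, with an appendix by Y. Hu, arXiv:2611.04350.

\end{thebibliography}

\end{document}
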